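\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Bifurcation diagram of a critical Kirchhoff problem]{The bifurcation diagram of a critical Kirchhoff problem in a ball in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive solutions of the Kirchhoff version of the Brezis--Nirenberg problem in a ball, with a pure power perturbation of strength $\lambda$. In every dimension $N\ge6$, a single threshold in $\lambda$ separates non-existence from the existence of two solutions, and we determine exactly when this threshold vanishes. If the dimension is large, or the exponent of the perturbation is close to the critical one, we obtain the whole bifurcation diagram. For all values of the coefficients there are exactly zero, one or two positive solutions, and we compute their Morse indices. The main point is a convexity property of the Dirichlet integral along the solution branch of the local problem.
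\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Equations whose diffusion coefficient depends on the Dirichlet integral of the unknown go back to Kirchhoff's model of a vibrating string; see \cite{PR} for a survey. When the source has critical growth and $N>4$, the nonlocal term makes the energy coercive, but does not always restore compactness. This situation has been studied by scaling in \cite{HLW} and by variational methods in \cite{NS,FS,HP}.

We consider the problem
\[
(\mathcal P_\lambda)\qquad
\begin{cases}
-\left(a+b\displaystyle\int_B|\nabla u|^2\,dx\right)\Delta u=|u|^{2^*-2}u+\lambda|u|^{p-2}u&\text{in }B,\\[2mm]
u=0&\text{on }\partial B,
\end{cases}
\]
where $B$ is the unit ball of $\R^N$, $2^*=2N/(N-2)$ and $a,b,\lambda>0$. Write $\|u\|=\|\nabla u\|_2$ and
\[
\Phi_\lambda(u)=\frac a2\|u\|^2+\frac b4\|u\|^4-\frac1{2^*}\|u\|_{2^*}^{2^*}-\frac\lambda p\|u\|_p^p .
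\]
Let $S_N$ be the best Sobolev constant and, as in \cite{FS}, set
\[
C_2(N)=\frac{2(N-4)^{\frac{N-4}2}}{(N-2)^{\frac{N-2}2}S_N^{\frac N2}} .
\]

When the right-hand side is a single subcritical power, Silva \cite{S} described the bifurcation diagram of the Kirchhoff problem. The critical case is less well understood. Naimen and Shibata \cite{NS} found two positive solutions for small $b$. For $a^{\frac{N-4}2}b<C_2(N)$, Faraci and Silva \cite{FS} obtained a solution of positive energy when $\lambda$ is large or $p$ is close to $2^*$. For $a^{\frac{N-4}2}b>C_2(N)$ they introduced two extremal values $\lambda^*<\lambda_0^*$. They proved non-existence below $\lambda^*$ and multiplicity above $\lambda_0^*-\varepsilon$. These results hold in general domains, but they do not describe the transition between the two regimes and give no upper bound for the number of solutions. We address both questions in the ball.

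Throughout the paper we assume
\[
(\mathcal H)\qquad N\ge5,\qquad 2<p<2^*,\qquad p\ge2^*-1 .
\]
The last condition is automatic when $N\ge6$. Our first result identifies the existence range.

\begin{theor}\label{T1}
Assume $(\mathcal H)$. For all $a,b>0$ there is $\Lambda=\Lambda(a,b)\ge0$ with the following properties.
\begin{itemize}
\item[i)] $\Lambda=0$ if and only if $a^{\frac{N-4}2}b\le C_2(N)$.
\item[ii)] Problem $(\mathcal P_\lambda)$ has no positive solution if $0<\lambda<\Lambda$, at least one if $\lambda=\Lambda>0$, and at least two if $\lambda>\Lambda$.
\item[iii)] Any two distinct positive solutions of $(\mathcal P_\lambda)$ are strictly ordered in $B$.
\end{itemize}
\end{theor}

For the exact count we need one of the following conditions, each of which implies $(\mathcal H)$:
\[
(\mathcal E_1)\quad N\ge400,\ \ 2<p<2^*;\qquad\qquad
(\mathcal E_2)\quad N\ge5,\ \ 0<2^*-p\le\frac1{30(N-2)} .
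\]
Neither condition involves $a$, $b$ or $\lambda$. The constants have not been optimized.

\begin{theor}\label{T2}
Assume $(\mathcal E_1)$ or $(\mathcal E_2)$, and let $a,b>0$.
\begin{itemize}
\item[i)] For every $\lambda>\Lambda$, problem $(\mathcal P_\lambda)$ has exactly two positive solutions $v_\lambda<u_\lambda$. Both are nondegenerate, $v_\lambda$ has Morse index one, and $u_\lambda$ is a strict local minimizer of $\Phi_\lambda$.
\item[ii)] The maps $\lambda\mapsto v_\lambda$ and $\lambda\mapsto u_\lambda$ are of class $C^1$. Moreover, $\|v_\lambda\|$ is strictly decreasing and $\|u_\lambda\|$ is strictly increasing.
\item[iii)] If $\Lambda>0$, then $(\mathcal P_\Lambda)$ has exactly one positive solution, and it is the limit of both branches as $\lambda\downarrow\Lambda$. At this solution $\Phi_\Lambda''$ is nonnegative, and its kernel is spanned by a positive function.
\end{itemize}
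\end{theor}

Both theorems come from a study of the local problem
\[
(\mathcal Q_{M,\lambda})\qquad -M\Delta u=u^{2^*-1}+\lambda u^{p-1},\quad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B .
\]
Under $(\mathcal H)$ it has a unique solution $u_M$ for all $M,\lambda>0$. Put $D_\lambda(M)=\|u_M\|^2$. The positive solutions of $(\mathcal P_\lambda)$ are exactly the functions $u_M$ for which
\begin{equation}\label{scalar}
M=a+bD_\lambda(M).
\end{equation}

\begin{theor}\label{T3}
Assume $(\mathcal E_1)$ or $(\mathcal E_2)$. Then $D_\lambda''(M)>0$ for all $M,\lambda>0$.
\end{theor}

We compare these results with earlier work.
\begin{itemize}
\item[1)] The reduction to a scalar equation is known, see \cite{HLW}. Uniqueness for $(\mathcal Q_{M,\lambda})$ in this range is due to Erbe and Tang \cite{ET}; see also \cite{PS}. We derive it again because the proof also gives the monotonicity properties that we need.
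\item[2)] Comparing a solution of the linearized equation with combinations of $U$ and $rU'$ is a classical device, see Kwong \cite{K}. So is the computation of the direction of a turning point through a cubic integral, see Ouyang and Shi \cite{OS}. Here the coefficients of the combination vary with $r$. They solve a first order system, and the Pohozaev identity turns this system into estimates that are uniform along the whole branch.
\item[3)] In \cite[Section 4.3]{FS} it is asked whether the mountain pass solution coincides with the minimizer on the part $\mathcal N^-$ of the Nehari set, or at least whether their levels $c_\lambda$ and $c^-$ agree. The next corollary answers this question in our setting.
\end{itemize}

\begin{cor}\label{C1}
Assume $(\mathcal E_1)$ or $(\mathcal E_2)$, $a^{\frac{N-4}2}b>C_2(N)$ and $\lambda\ge\lambda_0^*$. Then $c_\lambda=\Phi_\lambda(v_\lambda)$. If $c^-$ is attained, as it is for large $\lambda$ by \cite{FS}, then its minimizers are $\pm v_\lambda$ and $c^-=c_\lambda$.
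\end{cor}

\begin{rem}
The results fall short of a full classification in three respects. They concern the ball only. For $6\le N<400$ and $p$ outside the range $(\mathcal E_2)$ we prove the sharp threshold, but not the exact count. Nothing is claimed for $N=5$ and $p<7/3$.
\end{rem}

The remaining sections have the following content:
\begin{itemize}
\item Section \ref{S2} analyses the radial equation and its linearization;
\item Section \ref{S3} contains the proof of Theorem \ref{T1};
\item Section \ref{S4} contains the proofs of Theorems \ref{T3} and \ref{T2} and of Corollary \ref{C1}.
\end{itemize}

\section{Preliminary results}\label{S2}

We use the notation
\[
q=2^*,\qquad n=N-2,\qquad \delta=q-p,\qquad \sigma=\frac{n\delta}2=N-\frac{np}2\in(0,2),
\]
and $f(s)=|s|^{q-2}s+|s|^{p-2}s$. Note that $q-2=4/n$.

Positive weak solutions of the problems above are classical \cite{BK} and radially decreasing \cite{GNN}. We therefore study the solution $U=U_\alpha$ of
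\[
U''+\frac{N-1}rU'+f(U)=0,\qquad U(0)=\alpha>0,\quad U'(0)=0 .
\]
Until Proposition \ref{branch} we assume that $U$ has a first zero $R$. Then $U'<0$ on $(0,R]$.

A dot denotes the operator $r\,d/dr$, and $\int_0^r\varphi$ stands for $\int_0^r\varphi(s)\,ds/s$. On $(0,R)$ put
\[
y=-\frac{rU'}U,\qquad X=\frac{r^2f(U)}U,\qquad \kappa=\frac{Uf'(U)}{f(U)}-1,\qquad w_j=r^NU^j,\qquad w=w_p+w_q=r^nU^2X .
\]
With $\theta=w_p/w$ we have $\kappa=q-2-\delta\theta\in(p-2,q-2)$ and
\begin{equation}\label{basic}
\dot y=X-y(n-y),\qquad \dot X=(2-\kappa y)X,\qquad \dot w_j=(N-jy)w_j,\qquad \dot\kappa=-\delta^2y\,\theta(1-\theta).
\end{equation}
In particular $\kappa$ is strictly decreasing. We shall use the averages
\[
\av\varphi_{j,r}=\frac{\int_0^r\varphi w_j}{\int_0^rw_j},\qquad \av\varphi_j=\av\varphi_{j,R},\qquad \av\varphi=\frac{\int_0^R\varphi w}{\int_0^Rw}.
\]
Since $U$ decreases, Chebyshev's inequality shows that
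\begin{equation}\label{cheb}
j\mapsto\av\varphi_{j,r}\ \text{ is nondecreasing whenever $\varphi$ is nonincreasing.}
\end{equation}
Integrating the third equation in \eqref{basic} gives
\begin{equation}\label{meany}
j\av y_{j,r}=N-\frac{w_j(r)}{\int_0^rw_j},\qquad\text{and in particular}\qquad \av y_j=\frac Nj .
\end{equation}
Finally, define
\[
W=r^nU^2\dot y,\qquad P=W-\frac{q-2}q\,w_q-\frac{p-2}p\,w_p,\qquad \vartheta=\frac Ww=\frac{\dot y}X .
\]
The function $P$ is the Pohozaev function. Both $W$ and $P$ are continuous on $[0,R]$, and $W(R)=P(R)$.

\begin{lem}\label{nonlinear}
The following statements hold.
\begin{itemize}
\item[i)] $\dot W=(2-\kappa y)w$ and $W\ge P=\frac{2\sigma}p\int_0^rw_p>0$. In particular, $y$ increases from $0$ to $+\infty$.
\item[ii)] On the interval where $y<n$, the function $\vartheta$ is nondecreasing and $\dot y\ge\frac2n\,y(n-y)$.
\end{itemize}
\end{lem}

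\begin{proof}
i) Differentiation using \eqref{basic} gives $\dot W=(2-\kappa y)w$ and $\dot P=\frac{2\sigma}pw_p$. Both functions vanish at $r=0$.

ii) From i) and \eqref{meany},
\[
\vartheta=\frac2N+\frac{2\delta}{q\,w}\int_0^ry\,w_p .
\]
Thus $\vartheta>2/N$, and $\vartheta\to2/N$ as $r\to0$. Since $\dot y=\vartheta\,\big(\dot y+y(n-y)\big)$, we obtain the lower bound for $\dot y$, and also $\vartheta<1$ where $y<n$. Next,
\[
\dot\vartheta=2-N\vartheta+y\big(2\vartheta-\kappa(1-\vartheta)\big).
\]
At a zero of $\dot\vartheta$ where $y<n$ we therefore have
\[
\ddot\vartheta=\frac{\dot y}y(N\vartheta-2)-\dot\kappa\,y(1-\vartheta)>0 .
\]
So $\vartheta$ has no local maximum in this interval. As it starts from its infimum, it is nondecreasing.
\end{proof}

We turn to the linearized equation. Let $h=c\,\alpha\,\partial_\alpha U_\alpha$, where $c>0$ will be fixed later, and put
\[
k=\frac hU,\qquad \beta=-\frac{\dot k}{\dot y},\qquad A=k+\beta y,\qquad \eta=2\beta-\kappa A .
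\]
If $k$ is viewed as a function of $y$, its tangent line has slope $-\beta$ and intercept $A$.

\begin{lem}\label{linear}
We have $A(0)=c$ and $\beta(0)=c\,\kappa(0)/2$. On $(0,R)$,
\begin{gather}
\beta W=\int_0^r\kappa kw,\qquad \dot\beta=-\frac\eta\vartheta,\qquad \dot A=y\dot\beta,\qquad W\eta=\int_0^rWA\,|\dot\kappa|,\label{system}\\
W(2A-n\beta)=p\,P\,\av k_{p,r}.\label{linpoh}
\end{gather}
Moreover, for fixed $r$ the function $\hat k(s)=k(s)+\beta(r)y(s)$ satisfies
\begin{equation}\label{flux}
\int_0^r\hat k\,\big((q-1)w_{q-1}+(p-1)w_{p-1}\big)=\big(A(r)+2\beta(r)\big)\int_0^r(w_{q-1}+w_{p-1}).
\end{equation}
\end{lem}

\begin{proof}
The equation $-\Delta h=f'(U)h$ reads $(r^nU^2\dot k)^{\boldsymbol\cdot}=-\kappa wk$. This is the first identity in \eqref{system}. Together with $W=\int_0^r(2-\kappa y)w$, it gives the initial values.

Differentiating the first identity, we get
\[
W\dot\beta=w\big(\kappa k-\beta(2-\kappa y)\big)=-w\eta .
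\]
The relation $\dot A=y\dot\beta$ follows from the definitions. Hence $\dot\eta=(2-\kappa y)\dot\beta-\dot\kappa A$, and $(W\eta)^{\boldsymbol\cdot}=-\dot\kappa\,WA$. In the same way,
\[
\big(W(2A-n\beta)\big)^{\boldsymbol\cdot}=(4-n\kappa)\,w\,k=2\sigma w_pk,
\]
which gives \eqref{linpoh}.

The function $Z(s)=U(s)\hat k(s)=h(s)-\beta(r)\,sU'(s)$ solves $-\Delta Z=f'(U)Z-2\beta(r)f(U)$. Since $\hat k(r)=A(r)$ and $\hat k'(r)=0$, it satisfies $Z'(r)=A(r)U'(r)$. Integration over the ball $B_r$ gives \eqref{flux}.
\end{proof}

\begin{prop}\label{positive}
The functions $A$ and $\beta$ extend continuously to $[0,R]$, and they are positive and strictly decreasing there. Moreover $\eta>0$ on $(0,R]$, and $(\beta-\beta(R))\,y\to0$ as $r\to R$.
\end{prop}

\begin{proof}
Let $[0,r_1)$ be the largest subinterval of $[0,R)$ on which $A>0$. By \eqref{system}, on $(0,r_1)$ we have $2\beta>\eta>0$, and $A$, $\beta$ are strictly decreasing. So they have limits at $r_1$, and $2\beta(r_1)\ge\eta(r_1)>0$. If $r_1=R$, then $\dot\beta=O(w)$ and $y=O((R-r)^{-1})$ near $R$, whence $(\beta-\beta(R))y\to0$. In all cases, \eqref{linpoh} and \eqref{flux} hold at $r=r_1$.

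Suppose that $A(r_1)=0$, and let $\hat k=k+\beta(r_1)y$. Its derivative is $(\beta(r_1)-\beta)\dot y<0$ and its limit at $r_1$ is $A(r_1)=0$. Thus $\hat k$ is positive and decreasing on $(0,r_1)$. By \eqref{linpoh}, \eqref{meany} and $W\ge P$,
\[
p\av{\hat k}_{p,r_1}\le-n\beta(r_1)+N\beta(r_1)=2\beta(r_1).
\]
On the other hand, $p-1<q-1\le p$ by $(\mathcal H)$. Hence \eqref{flux} and \eqref{cheb} give
\[
2\beta(r_1)<(q-1)\av{\hat k}_{p,r_1}\le p\av{\hat k}_{p,r_1},
\]
a contradiction. Therefore $A(r_1)>0$ and $r_1=R$.
\end{proof}

Since $h=UA+\beta rU'$, we have $h(R)=\beta(R)RU'(R)<0$. From now on we choose $c$ so that
\[
\beta(R)=\tfrac12,
\]
and we put
\[
g=k+\frac y2=A-\Big(\beta-\frac12\Big)y,\qquad \beta_0=\beta(0).
\]
Then $\dot g=-(\beta-\frac12)\dot y<0$ and $g(R)=A(R)>0$. So $g$ and $\kappa g$ are positive and decreasing, with $\kappa(0)g(0)=2\beta_0$. By \eqref{system} and Lemma \ref{nonlinear},
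\[
\Big(\beta-\frac12\Big)W=\int_0^r(\kappa g-1)w .
\]
Taking $r=R$ we conclude that
\begin{equation}\label{meang}
\av{\kappa g}=1,\qquad\text{and hence}\qquad \av g\ge\frac1{\kappa(0)}>\frac n4 .
\end{equation}

We shall use the following theorem of Brezis and Nirenberg \cite[Section 2]{BN}. For $N\ge4$, $2<p<2^*$ and every $R>0$, the equation $-\Delta U=f(U)$ has a positive solution in $H_0^1(B_R)$ such that
\begin{equation}\label{BN}
\frac12\|\nabla U\|_2^2-\frac1q\|U\|_q^q-\frac1p\|U\|_p^p<\frac1NS_N^{N/2}.
\end{equation}

\begin{prop}\label{branch}
Every $U_\alpha$ has a first zero $R(\alpha)$. The map $\alpha\mapsto R(\alpha)$ is a decreasing $C^1$ diffeomorphism of $(0,\infty)$, and $\alpha R'(\alpha)=-R/(2c)$. The function $K(R)=\int_{B_R}|\nabla U|^2\,dx$ satisfies
\[
\lim_{R\to\infty}K(R)=0,\qquad \lim_{R\to0}K(R)=S_N^{N/2}.
\]
\end{prop}

\begin{proof}
The set of those $\alpha$ for which $U_\alpha$ has a zero is open. On this set $R$ is of class $C^1$, and
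\[
\alpha R'(\alpha)=-\frac{h(R)}{c\,U'(R)}=-\frac R{2c}<0 .
\]
As $\alpha\to0$, the functions $\alpha^{-1}U_\alpha(\alpha^{-(p-2)/2}\,\cdot)$ converge in $C^1_{\rm loc}$ to the radial solution of the subcritical equation $-\Delta V=|V|^{p-2}V$ with $V(0)=1$, which has a simple first zero. So the set contains all small $\alpha$, and as $\alpha\to0$ we have $R\to\infty$ and $K=O(\alpha^\sigma)\to0$.

If $(0,\alpha_*)$ is contained in the set and $\alpha_*<\infty$, then $R(\alpha)$ decreases to a finite limit as $\alpha\uparrow\alpha_*$, and this limit is a zero of $U_{\alpha_*}$. Hence the set is $(0,\infty)$. By the theorem of Brezis and Nirenberg the map $R$ is onto, and every $U_\alpha$ satisfies \eqref{BN}.

Since $K=\|U\|_q^q+\|U\|_p^p$, the left-hand side of \eqref{BN} equals $K/N-(1/p-1/q)\|U\|_p^p$ and is at least $(1/2-1/p)K$. Thus $K$ is bounded. By the H\"older and Sobolev inequalities, $\|U\|_p^p\le CR^\sigma K^{p/2}\to0$ as $R\to0$. It follows that $\limsup_{R\to0}K\le S_N^{N/2}$. The inequality $K\le(K/S_N)^{q/2}+CR^\sigma K^{p/2}$ gives $\liminf_{R\to0}K\ge S_N^{N/2}$.
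\end{proof}

\section{Existence and non-existence results}\label{S3}

Fix $\lambda>0$ and write $f_\lambda(s)=s^{q-1}+\lambda s^{p-1}$. By scaling and Proposition \ref{branch}, the unique solution of $(\mathcal Q_{M,\lambda})$ is
\[
u_M(x)=\lambda^{1/\delta}\,U_\alpha(R|x|),\qquad\text{where}\quad R=R(\alpha)=\lambda^{1/\sigma}M^{-1/2}.
\]
Its Dirichlet integral is
\begin{equation}\label{DK}
D_\lambda(M)=M^{n/2}K\big(\lambda^{1/\sigma}M^{-1/2}\big).
\end{equation}
The map $M\mapsto u_M\in C^1(\overline B)$ is of class $C^1$, because $f\in C^1(\R)$. We regard $g$ and $\kappa$ as functions of $x\in B$ through $r=R|x|$. Then $\av\cdot$ is the average with respect to the measure $f_\lambda(u_M)u_M\,dx$, whose total mass is $MD_\lambda(M)$.

\begin{prop}\label{mono}
The function $\psi=M\partial_Mu_M$ equals $gu_M$, so it is positive in $B$. It solves
\begin{equation}\label{psi}
-M\Delta\psi-f_\lambda'(u_M)\psi=-f_\lambda(u_M),\qquad\psi\in H_0^1(B).
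\end{equation}
Moreover $K'<0$, so that $K$ is a decreasing diffeomorphism of $(0,\infty)$ onto $(0,S_N^{N/2})$.
\end{prop}

\begin{proof}
We have $M\partial_MR=-R/2$ and, by Proposition \ref{branch}, $M\partial_M\alpha=c\,\alpha$. Thus
\[
\psi=\lambda^{1/\delta}\Big(h-\frac12rU'\Big)=gu_M .
\]
Differentiating $(\mathcal Q_{M,\lambda})$ with respect to $M$ gives \eqref{psi}. Next, by \eqref{meang},
\begin{equation}\label{Dprime}
MD_\lambda'=2\int_B\nabla u_M\cdot\nabla\psi\,dx=\frac2M\int_Bf_\lambda(u_M)\psi\,dx=2D_\lambda\av g>\frac n2D_\lambda .
\end{equation}
In view of \eqref{DK}, this means that $K'<0$. The range of $K$ is given by Proposition \ref{branch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{DK}, equation \eqref{scalar} can be written as
\[
K\big(\lambda^{1/\sigma}M^{-1/2}\big)=\Gamma(M):=\frac{M-a}{bM^{n/2}},\qquad M>a .
\]
By Proposition \ref{mono}, it is equivalent to
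\[
M\in I:=\{M>a:\Gamma(M)<S_N^{N/2}\},\qquad \lambda=L(M):=\Big(\sqrt M\,K^{-1}(\Gamma(M))\Big)^\sigma .
\]
The function $\Gamma$ tends to $0$ as $M\downarrow a$ and as $M\to\infty$. Hence $L\to\infty$ in both limits. The only critical point of $\Gamma$ is $M=na/(n-2)$, and
\[
\max\Gamma=\frac{C_2(N)}{a^{\frac{N-4}2}b}\,S_N^{N/2}.
\]

If $a^{\frac{N-4}2}b>C_2(N)$, then $I=(a,\infty)$. In this case $L$ has a positive minimum $\Lambda$ and takes every larger value at least twice.

If $a^{\frac{N-4}2}b\le C_2(N)$, then $I=(a,M_1)\cup(M_2,\infty)$ with $a<M_1\le M_2$, and $L\to0$ at $M_1$ and at $M_2$. So $L$ takes every positive value on each of the two intervals, and we set $\Lambda=0$.

This proves i) and ii). Item iii) holds because $\partial_Mu_M>0$ in $B$.
\end{proof}

\section{Exact multiplicity}\label{S4}

\subsection{The second derivative of $D_\lambda$}

\begin{lem}\label{second}
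The function $D_\lambda$ is twice differentiable, and
\[
\frac{M^2D_\lambda''}{2D_\lambda}\ge3\av{g^2}-(q-1)\av{\kappa g^3}.
\]
\end{lem}

\begin{proof}
Since $f_\lambda''$ may be singular at the origin, we use difference quotients. By \eqref{Dprime},
\[
E(M):=\int_Bf_\lambda(u_M)\psi\,dx=\frac12M^2D_\lambda'(M).
\]
Consider two values $M_1,M_2$, and write $\psi_i$, $f_i$, $f_i'$ for the corresponding functions $\psi$, $f_\lambda(u_{M_i})$, $f_\lambda'(u_{M_i})$. Testing the equation \eqref{psi} for $\psi_1$ with $\psi_2$, and conversely, we find
\[
E(M_2)-E(M_1)=\int_B\Big[(f_2-f_1)(\psi_1+\psi_2)+(M_2-M_1)\nabla\psi_1\cdot\nabla\psi_2-(f_2'-f_1')\psi_1\psi_2\Big]dx .
\]
Locally uniformly in $M$, the function $u_M$ is comparable with $1-|x|$, and $|\psi|\le C(1-|x|)$. Dominated convergence therefore gives
\[
ME'=2\int_Bf_\lambda'(u_M)\psi^2\,dx+M\|\psi\|^2-\int_Bf_\lambda''(u_M)\psi^3\,dx .
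\]
By \eqref{psi} we have $M\|\psi\|^2=\int_Bf_\lambda'(u_M)\psi^2\,dx-E$. Hence
\[
\frac12M^3D_\lambda''=ME'-2E=3M\|\psi\|^2-\int_Bf_\lambda''(u_M)\psi^3\,dx .
\]
The same identity for $M\|\psi\|^2$ shows that
\[
\frac{\|\psi\|^2}{D_\lambda}=\av{g^2}+\av{(\kappa g-1)g}\ge\av{g^2}.
\]
The inequality holds because $\kappa g-1$ and $g$ are both decreasing and the former has mean zero. Finally, $u_M^2f_\lambda''(u_M)\le(q-1)\kappa f_\lambda(u_M)$ and $g>0$, and the lemma follows.
\end{proof}

To compare the two averages in Lemma \ref{second} we show that $g$ is close to a constant in the mean. Put
\[
\gamma=g-g(R)\ge0,\qquad \varepsilon=1-(p-2)g(R).
\]

\begin{lem}\label{moments}
The following statements hold.
\begin{itemize}
\item[i)] $p\av\gamma_p=\varepsilon\in(0,1)$.
\item[ii)] If $py(r)>N$, then $\displaystyle\beta(r)\le\frac12+\frac\varepsilon{py(r)-N}$.
\item[iii)] $\displaystyle\av\gamma\le\frac{\varepsilon+\sigma(\beta_0-\frac12)}p\le\beta_0$.
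\end{itemize}
\end{lem}

\begin{proof}
i) At $r=R$, identity \eqref{linpoh} reads $p\av k_p=2g(R)-n/2$. By \eqref{meany}, $p\av g_p=2g(R)+1$. This is the stated equality, and $0<\varepsilon<1$ because $\av\gamma_p>0$ and $g(R)>0$.

ii) Recall that $\dot g=-(\beta-\frac12)\dot y$ and that $\beta$ decreases. Hence
\[
\gamma(s)\ge\Big(\beta(r)-\frac12\Big)\big(y(r)-y(s)\big)
\]
for $s<r$. For $s\ge r$ the inequality is trivial. Take the average $\av\cdot_p$ in $s$, and use i) and \eqref{meany}.

iii) The number $\av\gamma$ is a convex combination of $\av\gamma_p$ and $\av\gamma_q$, so it is at most $\av\gamma_q$ by \eqref{cheb}. The function $\gamma+(\beta_0-\frac12)y$ is nondecreasing. By \eqref{cheb} again,
\[
\av\gamma_q\le\av\gamma_p+\Big(\beta_0-\frac12\Big)\Big(\frac Np-\frac Nq\Big)=\frac{\varepsilon+\sigma(\beta_0-\frac12)}p .
\]
The last inequality of iii) follows from $\varepsilon<1$ and $\sigma<2<p$.
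\end{proof}

\begin{prop}\label{criterion}
We have $D_\lambda''(M)>0$ whenever
\begin{equation}\label{crit}
\Big(1+\frac4n\Big)\Big(1+\frac4n\,\beta_0(4\beta_0^2-1)\Big)<3 .
\end{equation}
\end{prop}

\begin{proof}
We know that $\kappa g\le2\beta_0$. By \eqref{meang}, $g\le2\beta_0/\kappa(0)\le2\beta_0\av g$. Also $g(R)\le\av g$. Using $\av{\kappa g}=1$ and Lemma \ref{moments} iii), we get
\begin{align*}
\av{\kappa g^3}-\av{g^2}&=\big\langle(\kappa g-1)\big(g^2-g(R)^2\big)\big\rangle\\
&\le(2\beta_0-1)(2\beta_0+1)\av g\av\gamma\le\frac4n\,\beta_0(4\beta_0^2-1)\av{g^2}.
\end{align*}
In the last step we used $\av g\le\frac4n\av g^2\le\frac4n\av{g^2}$. Since $q-1=1+4/n$, the conclusion follows from Lemma \ref{second}.
\end{proof}

\subsection{A uniform bound for $\beta_0$}

Lemma \ref{moments} ii) controls $\beta$ in the outer part of the ball. The next lemma carries this control to the centre. Set
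\[
\bar\beta(r)=\av\beta_{p,r}.
\]
This function is decreasing, and $\beta\le\bar\beta\le\beta_0$.

\begin{lem}\label{growth}
On the interval where $y<n$,
\[
-\dot\beta\le\frac{p\sigma}n\,y\,\bar\beta\le\frac{p\sigma}2\,\bar\beta\,\frac{\dot y}{n-y}.
\]
Moreover $p\sigma\le4$.
\end{lem}

\begin{proof}
We have $\kappa\ge(q-2)(1-\theta)$ and $\delta/(q-2)=\sigma/2$. So \eqref{basic} gives $|\dot\kappa|\le\frac12\sigma\delta\,y\,\theta\kappa$. Since $\kappa A\le2\beta$ and $W\theta=\vartheta w_p$,
\[
WA\,|\dot\kappa|\le\sigma\delta\,y\vartheta\,\beta w_p .
\]
By Lemma \ref{nonlinear}, the product $y\vartheta$ is nondecreasing where $y<n$. Hence \eqref{system} yields
\[
W\eta\le\sigma\delta\,y\vartheta\,\bar\beta\int_0^rw_p=\frac{p\delta}2\,y\vartheta\,\bar\beta P\le\frac{p\sigma}n\,y\vartheta\,\bar\beta W .
\]
As $-\dot\beta=\eta/\vartheta$, this is the first inequality. The second one is Lemma \ref{nonlinear} ii). Finally, $p\sigma=p(N-np/2)$ is decreasing for $p\ge2$ and equals $4$ at $p=2$.
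\end{proof}

\begin{prop}\label{bound}
For all $M,\lambda>0$ we have $\beta_0<3.64$ under $(\mathcal E_1)$, and $\beta_0<0.57$ under $(\mathcal E_2)$.
\end{prop}

\begin{proof}
Assume $(\mathcal E_1)$. Define $r_1<r_2$ by
\[
y(r_1)=\frac{N-20}p,\qquad y(r_2)=\frac Np+4 .
\]
Then $y(r_1)<n/2$, $\ y(r_2)-y(r_1)<14$ and $n-y(r_2)>N/2-6\ge194$.

We first compare $\beta$ with $\bar\beta$ on $(0,r_1]$. Let $z=\beta/\bar\beta$ and $\zeta=w_p/\int_0^rw_p$. We have $\dot{\bar\beta}=\zeta(\beta-\bar\beta)$ and, by \eqref{meany}, $\zeta\ge N-py\ge20$ on $(0,r_1]$. On this interval $\frac{p\sigma}ny\le\frac{2N}n<2.02$. By Lemma \ref{growth},
\[
\dot z=\frac{\dot\beta}{\bar\beta}+\zeta z(1-z)>-2.02+20\,z(1-z).
\]
The right-hand side is positive at $z=0.88$, and $z(0)=1$. Therefore $z>0.88$ on $(0,r_1]$. Lemma \ref{growth} now gives
\[
-\frac{\dot\beta}\beta\le\frac2{0.88}\,\frac{\dot y}{n-y}\quad\text{on }(0,r_1],
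\qquad\text{so that}\qquad
\beta(r_1)\ge2^{-2/0.88}\beta_0>0.206\,\beta_0 .
\]
On $[r_1,r_2]$ we have $\bar\beta\le\bar\beta(r_1)\le\beta(r_1)/0.88$. Using Lemma \ref{growth} once more,
\[
\beta(r_2)\ge\Big(1-\frac2{0.88}\cdot\frac{14}{194}\Big)\beta(r_1)>0.835\,\beta(r_1).
\]
By Lemma \ref{moments} ii), $\beta(r_2)\le\frac12+\frac1{4p}<0.625$. Hence
\[
\beta_0<\frac{0.625}{0.206\cdot0.835}<3.64 .
\]

Assume now $(\mathcal E_2)$, which means that $\sigma\le1/60$. By \eqref{meang} and Lemma \ref{moments} iii),
\[
\frac1{q-2}<\av g\le\frac{1-\varepsilon}{p-2}+\frac{\varepsilon+\sigma\beta_0}p .
\]
Since $p<4$ and $\beta_0\ge\frac12$, it follows that
\[
\varepsilon\le\frac{p\sigma}4+\frac{p-2}2\,\sigma\beta_0\le3\sigma\beta_0 .
\]
Let $r_3$ be defined by $y(r_3)=3n/4$. Then $py(r_3)-N=pn/4-\sigma\ge3/4$. Lemma \ref{moments} ii) gives $\beta(r_3)\le\frac12+4\sigma\beta_0$. Lemma \ref{growth}, with $\bar\beta\le\beta_0$, gives
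\[
\beta_0-\beta(r_3)\le\frac{p\sigma}2\,\beta_0\log4\le3\sigma\beta_0 .
\]
Thus $\beta_0\le\frac12+7\sigma\beta_0$, and $\beta_0\le30/53<0.57$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We verify \eqref{crit} using Proposition \ref{bound}. Under $(\mathcal E_1)$ we have $n\ge398$ and $\beta_0(4\beta_0^2-1)<190$. So the left-hand side of \eqref{crit} is less than
\[
\frac{402}{398}\cdot\frac{1158}{398}<2.94 .
\]
Under $(\mathcal E_2)$ we have $n\ge3$ and $\beta_0(4\beta_0^2-1)<0.18$. So it is less than $\frac73\cdot1.24<2.9$.
\end{proof}

\subsection{Morse index and the bifurcation diagram}

\begin{lem}\label{index}
Assume $(\mathcal H)$, and let $u=u_M$ solve $(\mathcal P_\lambda)$.
\begin{itemize}
\item[i)] If $bD_\lambda'(M)<1$, then $u$ is nondegenerate and has Morse index one.
\item[ii)] If $bD_\lambda'(M)>1$, then $\Phi_\lambda''(u)$ is positive definite.
\item[iii)] If $bD_\lambda'(M)=1$, then $\Phi_\lambda''(u)$ is nonnegative and its kernel is $\R\psi$.
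\end{itemize}
\end{lem}

\begin{proof}
Let $Q(v)=M\|v\|^2-\int_Bf_\lambda'(u)v^2\,dx$. The function $k$ decreases strictly from $c$ to $-\infty$. So $h$ has exactly one zero in $(0,R)$, and $h(R)\ne0$. By Sturm's theorem, the restriction of $Q$ to radial functions is nondegenerate and has index one.

The function $-U'$ solves the linearized equation for spherical harmonics of degree one, and it is positive on $(0,R]$. Hence $Q$ is positive on every nonradial mode. Thus $Q$ is nondegenerate and has index one on $H_0^1(B)$.

Denote by $(\cdot,\cdot)$ the scalar product of $H_0^1(B)$. By \eqref{psi} and \eqref{Dprime},
\[
Q(\psi,v)=-M(u,v),\qquad (u,\psi)=\frac12MD_\lambda',\qquad Q(\psi)=-\frac12M^2D_\lambda'<0 .
\]
Consequently $u^\perp$ is the $Q$-orthogonal complement of $\psi$, and $Q$ is positive definite on it. For $v=s\psi+v_0$ with $v_0\in u^\perp$,
\[
\Phi_\lambda''(u)[v,v]=Q(v)+2b(u,v)^2=Q(v_0)+\frac12M^2D_\lambda'\,\big(bD_\lambda'-1\big)\,s^2 .
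\]
The three statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $H(M,\lambda)=M-a-bD_\lambda(M)$. This function is of class $C^1$, and it is strictly concave in $M$ by Theorem \ref{T3}. By \eqref{DK} and Proposition \ref{mono} we have $\partial_\lambda H>0$. Moreover $H(M,\lambda)<0$ for $M\le a$, and $H(M,\lambda)\to-\infty$ as $M\to\infty$, since $n>2$.

In particular $H(\cdot,\lambda)$ has at most two zeros. By Theorem \ref{T1}, for $\lambda>\Lambda$ it has exactly two, say $M_-(\lambda)<M_+(\lambda)$. Strict concavity gives
\[
bD_\lambda'(M_-)<1<bD_\lambda'(M_+).
\]
Set $v_\lambda=u_{M_-}$ and $u_\lambda=u_{M_+}$. Then i) follows from Proposition \ref{mono} and Lemma \ref{index}. By the implicit function theorem, $M_\pm$ are of class $C^1$ with $M_-'<0<M_+'$. Since $\|u_{M_\pm}\|^2=(M_\pm-a)/b$, this proves ii).

Suppose that $\Lambda>0$. If $H(\cdot,\Lambda)$ were positive at some point, so would be $H(\cdot,\lambda)$ for some $\lambda<\Lambda$. Then $(\mathcal P_\lambda)$ would have a positive solution, against Theorem \ref{T1}. Hence $H(\cdot,\Lambda)\le0$. By Theorem \ref{T1} and strict concavity, it has exactly one zero $M_0$, and $bD_\Lambda'(M_0)=1$. As $\lambda\downarrow\Lambda$, the monotone functions $M_\pm(\lambda)$ converge to zeros of $H(\cdot,\Lambda)$, that is, to $M_0$. Together with Lemma \ref{index} iii), this proves iii).
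\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We use the following facts from \cite[Sections 2--4]{FS}, valid for $a^{\frac{N-4}2}b>C_2(N)$ and $\lambda\ge\lambda_0^*$.
\begin{itemize}
\item The functional $\Phi_\lambda$ satisfies the Palais--Smale condition and has a nonzero global minimizer, whose energy is nonpositive.
\item The mountain pass level $c_\lambda$, taken over the paths joining $0$ to a nonzero global minimizer of $\Phi_{\lambda_0^*}$, is positive.
\item The minimizers of $\Phi_\lambda$ on $\mathcal N^-=\{u\ne0:\Phi_\lambda'(u)u=0,\ \Phi_\lambda''(u)[u,u]<0\}$ are critical points of $\Phi_\lambda$.
\end{itemize}
Both $\Phi_\lambda$ and $\mathcal N^-$ are invariant under $u\mapsto|u|$. By the strong maximum principle, all the minimizers just mentioned therefore have constant sign, and we may take them positive.

Replacing each path by its absolute value, the minimax principle \cite[Theorem 2.8]{W} gives a Palais--Smale sequence at level $c_\lambda$ whose distance from the cone of nonnegative functions tends to zero. So there is a positive solution with energy $c_\lambda>0$. It differs from the global minimizer, so $\lambda>\Lambda$. By Theorem \ref{T2}, the positive global minimizer is $u_\lambda$ and the solution at level $c_\lambda$ is $v_\lambda$.

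A positive minimizer on $\mathcal N^-$ cannot be $u_\lambda$, because $\Phi_\lambda''(u_\lambda)$ is positive definite. Hence it is $v_\lambda$, and $c^-=\Phi_\lambda(v_\lambda)=c_\lambda$.
\end{proof}

\end{document}
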